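# Chaotic canard explosions in mass-action networks with one slow direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a canard explosion with a single slow variable can be chaotic, and we give a criterion for this in the steady-state fluxes of a mass-action network. The fast subnetwork may have any rank $s\ge2$. Suppose that the attracting branch of the critical curve turns from nodes into foci. Where the slow divergence integral is positive, the explosion contains at least $c/\varepsilon$ coexisting canard cycles and a horseshoe on $c/\varepsilon$ symbols, so no invariant surface carries it. Where the integral changes from negative to positive, the return map converges to Shilnikov's saddle-focus map. For every small $\varepsilon$ there are then strange attractors on a parameter set of positive measure and, in rank two, parameters with infinitely many stable cycles. All hypotheses hold near a double zero eigenvalue of the fast Jacobian, although the Hopf bifurcation there is supercritical. A sign condition on two minors of a matrix of fluxes, with a stability condition on the remaining species, lets one reach this situation by changing concentrations at fixed fluxes. Examples include a network of five reactions and a bimolecular network of six.

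## 1. Introduction

Many chemical oscillators reach their full amplitude almost as soon as they start to oscillate. The cause is often a canard explosion, as in models of the Belousov–Zhabotinsky reaction [5]. Two kinds of explosion are usually distinguished, a soft one and one with hysteresis, and both are pictured as a single curve of cycles of growing size. This picture comes from models with two variables, whereas a reaction mechanism normally has several fast intermediates. We ask whether the picture survives as long as only one variable is slow, and whether its failure can be read from the network.

The planar theory is due to Benoît, Callot, Diener and Diener [4], Dumortier and Roussarie [9], and Krupa and Szmolyan [13]. Krupa and Touboul [14] carried it over to delay equations. Beldiman and Halanay [2] expressed canard points and their criticality in the fluxes, for fast subnetworks of every rank, and obtained the global explosion in rank one. For higher rank they left the global dynamics open, and proposed to approach it through an attracting invariant surface along the singular cycles. We show that from rank two on there is a third kind of explosion, for which no such surface exists.

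The first result concerns the number of cycles (Section 5). Let $I$ be the integral, along a singular canard cycle, of the largest real part of the fast eigenvalues. If the fast jump lands on a focus and $I>0$, then at least $c/\varepsilon$ canard cycles coexist, and there is a horseshoe on $c/\varepsilon$ symbols (Theorem 5.1). In rank one there are no horseshoes, and by the bound announced in [17] the number of limit cycles of a given network is bounded independently of $\varepsilon$.

The second result concerns attractors (Section 6). Where $I$ becomes positive, the return map converges with all derivatives to
$$X\mapsto a+BX^{\nu}\cos(\Omega\log X-\varphi),\qquad 0<\nu<1$$
(Theorem 6.1). This is the map of a saddle-focus homoclinic loop [18, 21], but no such loop is assumed. Strange attractors follow for every small $\varepsilon$ (Corollary 6.2).

The third result is structural (Section 7). The global hypotheses of the first two results hold automatically near a double zero eigenvalue of the fast Jacobian (Theorem 7.1), and this gives a flux criterion for chaos (Theorem 7.2). With two fast species it reads as follows: if at an unfolded canard point one of them activates the other and is inhibited by it, then the network has strange attractors.

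Canards are known to produce horseshoes when two variables are slow [11]. With one slow variable, Terman [22] found horseshoes in bursting, where the fast system itself oscillates. The closest work we know concerns travelling waves of the FitzHugh–Nagumo equation. There Guckenheimer and Kuehn [10] studied canards and Shilnikov orbits numerically, and Carter and Sandstede [7] constructed pulses that pass both a canard point and a node–focus transition. A different local criterion for chaos, a generic triple zero eigenvalue, is given in [12]. We borrow the treatment of canards as a turning-point problem with a control parameter [6], Lin's device of solutions with one jump [15], and the rescaling to the quadratic family [19]. No proof uses numerical computation.

Section 2 fixes the hypotheses. Section 3 constructs the maximal canard, and Section 4 describes the orbits that follow it. Sections 5–7 prove the three results, Section 8 lists open problems, and Appendix A contains the linear estimates.

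## 2. Setting

Reaction $r$ has reactant complex $\alpha_r$ and flux $v_r=k_rx^{\alpha_r}$. As in [2, Section 8], a network with one slow direction and a fast subnetwork of rank $s$ takes on a stoichiometric class the form
$$y'=f(y,u,\lambda,\varepsilon),\qquad u'=\varepsilon\beta(y,u,\lambda,\varepsilon),\qquad y\in\mathbb R^s,\ u\in\mathbb R.\tag{2.1}$$
Here $f=\sum_rL_rv_r+O(\varepsilon)$ collects the fast changes, $\beta$ is the slow flux, and $\lambda$ is a parameter of the rate constants. Until Theorem 7.2 we use only that $f$ and $\beta$ are $C^\infty$. Write $M=D_yf$. In this section $\lambda=\varepsilon=0$.

A *fold equilibrium* is a point with $f=\beta=0$ at which $Df$ has rank $s$, the restriction of $u$ to the critical curve $\{f=0\}$ has a nondegenerate critical point, and the restriction of $\beta$ has a simple zero. There $M$ has rank $s-1$. We place the point at $u=0$, with both branches in $u>0$.

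The reduced flow $\dot u=\beta$ on the curve is regular at the fold. Let $(y_0(\tau),u_0(\tau))$, $\tau_-\le\tau\le\tau_+$, be its solution through the fold at $\tau=0$. Its velocity is $\beta/\det M$ times the nonzero tangent vector $(-\operatorname{adj}(M)f_u,\det M)$. Differentiating $\beta$ along it gives
$$\frac{d}{d\tau}\det M=\det D(f,\beta)\neq0\quad\text{at }\tau=0.\tag{2.2}$$

A fold equilibrium is a *canard point* if $s-1$ eigenvalues of $M$ have negative real parts and $(-1)^{s-1}\det D(f,\beta)>0$. By (2.2), the remaining eigenvalue then crosses zero with positive speed. This is the notion of [2] with attracting transverse directions. The point is *unfolded* if $\beta$ has nonzero derivative along the continuation of the fold in $\lambda$.

Fix an unfolded canard point. Let $\mu(\tau)$ be the largest real part of an eigenvalue of $M(\tau)$, and call the eigenvalues with this real part *leading*. We assume:

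- **(W1)** For $\tau\ne0$ we have $\beta\ne0$, and $\mu(\tau)$ has the sign of $\tau$. For $\tau\ge0$, all eigenvalues but one have negative real parts.
- **(W2)** There is $\tau_f\in(\tau_-,0)$ such that, counted with multiplicity, there is one leading eigenvalue for $\tau>\tau_f$ and there are two for $\tau\le\tau_f$. For $\tau<\tau_f$ they are $\mu\pm i\omega$ with $\omega>0$.

Let $\tau_a(u)<0<\tau_r(u)$ be the times at which $u_0=u$. Let $J$ be a compact interval of heights with $\tau_-<\tau_a(u)<\tau_f$ and $\tau_r(u)<\tau_+$. At these heights the fast system has a stable focus $y_0(\tau_a(u))$ and a saddle $y_0(\tau_r(u))$.

- **(W3)** For $u\in J$, one unstable separatrix of the saddle, depending continuously on $u$, converges to the focus and does not lie in its strong stable manifold.

The last requirement is void for $s=2$. The conditions persist on a slightly larger interval than $J$, which we use without comment.

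A *loop* of an orbit follows the attracting branch, the saddle branch and the separatrix once. Put
$$U(\tau)=\int_0^\tau\mu\ \ge0,\qquad I(u)=\int_{\tau_a(u)}^{\tau_r(u)}\mu\,d\tau=U(\tau_r(u))-U(\tau_a(u)).$$
For $s=1$, $I$ is the usual slow divergence integral. Positive constants $c,C$ are independent of $\varepsilon$, and $\asymp$ means equality up to such factors.

## 3. The maximal canard

We begin with the linear equation along the critical curve. For $\tau>\tau_f$ let $\ell^0(\tau)$ be a unit left eigenvector of $M$ for $\mu$. For $\tau<\tau_f$ let $\ell^c(\tau)$ be a left eigenvector for $\mu+i\omega$. Both are chosen smooth. The following lemma is proved in Appendix A.

**Lemma 3.1.** *Let $M_\varepsilon=M+O(\varepsilon)$ be continuous on $[\tau_-,\tau_+]$, and let $\Phi(\tau,\sigma)$ be the propagator of $\varepsilon\dot\delta=M_\varepsilon\delta$. The adjoint equation $\varepsilon\dot\ell=-\ell M_\varepsilon$ has a solution with $|\ell(0)|=1$ and the following properties, in which $\sigma\le\tau$.*

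*(a) On compact subsets of $(\tau_f,\tau_+]$, $\ell/|\ell|=\ell^0+O(\varepsilon)$ and $\varepsilon\frac d{d\tau}\log|\ell|=-\mu+O(\varepsilon)$.*

*(b) On compact subsets of $[\tau_-,\tau_f)$, $\ell=\operatorname{Re}(\zeta\ell^c)+O(\varepsilon|\zeta|)$, where $\varepsilon\dot\zeta/\zeta=-\mu-i\omega+O(\varepsilon)$.*

*(c) $\varepsilon\log|\ell|\to-U$ uniformly.*

*(d) $\|\Phi(\tau,\sigma)\|\le e^{o(1/\varepsilon)}|\ell(\sigma)|/|\ell(\tau)|$. On compact intervals that avoid $\tau_f$, the first factor can be replaced by $C$. On compact subintervals of $[\tau_-,0)$, also $\|\Phi(\tau,\sigma)\|\le Ce^{-c(\tau-\sigma)/\varepsilon}$.*

*(e) On $[0,\tau_+]$ there is a solution $\mathbf e$ with $\ell\mathbf e=1$ and $|\mathbf e|\asymp1/|\ell|$. The projection $\Pi=1-\mathbf e\ell$ satisfies $\|\Phi(\tau,\sigma)\Pi(\sigma)\|\le Ce^{-c(\tau-\sigma)/\varepsilon}$.*

Given $\tau_1<0<\tau_2$, data $\delta_0\in\mathbb R^s$, $\xi\in\mathbb R$ and a forcing $R$, define
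$$
\begin{aligned}
\delta(\tau)&=\Phi(\tau,\tau_1)\delta_0+\frac1\varepsilon\int_{\tau_1}^\tau\Phi(\tau,\sigma)R\,d\sigma &&(\tau\le0),\\
\delta(\tau)&=\mathbf e(\tau)\Big(|\ell(\tau_2)|\xi-\frac1\varepsilon\int_\tau^{\tau_2}\ell R\,d\sigma\Big)+\Phi(\tau,0)\Pi(0)\delta(0^-)+\frac1\varepsilon\int_0^\tau\Phi(\tau,\sigma)\Pi R\,d\sigma &&(\tau\ge0).
\end{aligned}\tag{3.1}
$$
This solves $\varepsilon\dot\delta=M_\varepsilon\delta+R$ on both sides of $0$, with $\delta=\delta_0$ at $\tau_1$ and $\ell\delta=|\ell|\xi$ at $\tau_2$. Its jump at $0$ is a multiple of $\mathbf e(0)$.

We now make $\tau$ the independent variable in (2.1). Fix $\tau_0>0$ smaller than $|\tau_f|$ and than $\min_J\tau_r$. Extend $\tau$ to a smooth function near the critical curve that depends only on $u$ where $|\tau|\ge\tau_0$. Then $(\tau,f)$ are coordinates near the curve for small $\lambda,\varepsilon$. The variable $p=f/\varepsilon$ satisfies
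$$\varepsilon\frac{dp}{d\tau}=P(\tau,p,\lambda,\varepsilon):=\frac{Mp+f_u\beta}{\tau_yp+\tau_u\beta},\tag{3.2}$$
with coefficients evaluated at the point with coordinates $(\tau,\varepsilon p)$.

At $\lambda=\varepsilon=0$ and $p=p_0:=\dot y_0$, the numerator is $0$ and the denominator is $1$. So there $P=0$ and $D_pP=M$. Let $b(\tau)=\partial_\lambda P$ at the same point.

**Lemma 3.2.** *We have $\ell^0(0)b(0)\ne0$. Consequently $\int|\ell|\asymp\big|\int\ell b\big|\asymp\sqrt\varepsilon$, the integrals being over $[\tau_-,\tau_+]$.*

*Proof.* Let $H(\tau,\lambda)=\ell^0(0)\big(Mp_0(0)+f_u\beta\big)$, evaluated on the critical curve of parameter $\lambda$. Then $\ell^0(0)b(0)=H_\lambda(0,0)$, and
$$H(\tau,0)=\ell^0(0)M(\tau)\big(p_0(0)-p_0(\tau)\big)=O(\tau^2).$$
So $H_\lambda(0,0)$ is the derivative of $H$ along the continued fold. Along it the critical eigenvalue remains zero, and $p_0(0)$ is a right null vector of $M(0)$. Hence $\ell^0(0)Mp_0(0)=O(\lambda^2)$, and $H_\lambda(0,0)=(\ell^0f_u)\,d\beta/d\lambda$. The first factor is nonzero because $Df$ has rank $s$, and the second because the point is unfolded. The estimates follow from Lemma 3.1(a),(c) and $U\asymp\tau^2$. ∎

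**Proposition 3.3 (Maximal canard).** *For small $\varepsilon>0$ there is $\lambda_c=O(\varepsilon)$ for which (3.2) has a solution $p_\varepsilon=p_0+O(\varepsilon)$ on $[\tau_-,\tau_+]$.*

*Proof.* Choose $\lambda_1$ so that $\ell^0(\dot p_0-\partial_\varepsilon P-\lambda_1b)$ vanishes at $\tau=0$. The matrix $M$ is invertible for $\tau\ne0$ and $\mu$ has a simple zero, so $Mp_1=\dot p_0-\partial_\varepsilon P-\lambda_1b$ has a smooth solution $p_1$. Substituting $p=p_0+\varepsilon p_1+q$ and $\lambda=\varepsilon\lambda_1+\hat\lambda$ gives
$$\varepsilon\dot q=Mq+\hat\lambda b+h(\tau,q,\hat\lambda,\varepsilon).$$
For $|q|+|\hat\lambda|\le\varepsilon$, the function $h$ is $O(\varepsilon^2)$ and has Lipschitz constant $O(\varepsilon)$ in $(q,\hat\lambda)$.

For a given function $h(\tau)$, apply (3.1) on $[\tau_-,\tau_+]$ with $M_\varepsilon=M$, zero data and $R=\hat\lambda b+h$. The jump vanishes for $\hat\lambda=-\int\ell h/\int\ell b=O(\|h\|_\infty)$. By Lemma 3.1 and $|\mu|\ge c|\tau|$, the kernels in (3.1) are bounded by $Ce^{-c(\tau-\sigma)^2/\varepsilon}$. So $\|q\|_\infty=O(\varepsilon^{-1/2}\|h\|_\infty)$. The resulting map of the ball $\|q\|_\infty+|\hat\lambda|\le\varepsilon$ has size $O(\varepsilon^{3/2})$ and Lipschitz constant $O(\varepsilon^{1/2})$, and thus has a fixed point. ∎

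With $\delta=\varepsilon(p-p_\varepsilon)$ and $\tilde\lambda=\lambda-\lambda_c$, equation (3.2) becomes
$$\varepsilon\dot\delta=M_\varepsilon\delta+\varepsilon\tilde\lambda b_\varepsilon+\mathcal N(\tau,\delta,\tilde\lambda),\qquad M_\varepsilon=M+O(\varepsilon),\quad b_\varepsilon=b+O(\varepsilon).\tag{3.3}$$
The function $\mathcal N$ and its first derivatives vanish at $(\delta,\tilde\lambda)=0$. For $|\tau|\ge\tau_0$ we have $\tau_y=0$, so its derivatives in $(\delta,\tilde\lambda)$ are bounded on a fixed ball. For $|\tau|\le\tau_0$ and $|\delta|\le c\varepsilon$, those of order $j\ge2$ are $O(\varepsilon^{1-j})$.

From now on $\Phi,\ell,\zeta,\mathbf e$ refer to this $M_\varepsilon$. We put $m_\varepsilon=\int\ell b_\varepsilon$, so that $|m_\varepsilon|\asymp\sqrt\varepsilon$.

## 4. The passage along the canard

Fix $\tau$ with $|\tau|\ge\tau_0$ and let $\varepsilon,\tilde\lambda\to0$ in the right side of (3.3). We call the flow of the limit the *frozen flow*. It is the fast flow at height $u_0(\tau)$, written in the coordinate $\delta=f$, with its vector field multiplied by $\beta(y_0,u_0)/\beta(y,u_0)$. Its linear part is $M(\tau)$.

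For a frozen orbit $\delta(t)$ starting at $\delta_0$ near the focus of height $u$, put
$$Z_u(\delta_0)=\lim_{t\to\infty}e^{-(\mu+i\omega)t}\ell^c\delta(t).$$
The limit exists because $\delta(t)=O(e^{\mu t})$ and the nonlinear terms are quadratic. The frozen flow multiplies $Z_u$ by $e^{(\mu+i\omega)t}$, and $\{Z_u=0\}$ is the strong stable manifold.

At the saddle, let $\gamma_u(\xi)$ be the point of the local unstable manifold with $\ell^0\delta=\xi$. For the frozen orbit through it, put
$$\Xi_u(\xi)=\lim_{t\to-\infty}e^{-\mu t}\ell^0\delta(t)=\xi+O(\xi^2).$$
We choose the sign of $\ell^0$ so that the separatrix of (W3) is $\xi>0$. Finally, let
$$E_a(u)e^{i\varphi(u)}=\zeta(\tau_a(u)),\qquad E_r(u)=|\ell(\tau_r(u))|,$$
with $E_a>0$ and $\varphi$ continuous. By Lemma 3.1(c),
$$\varepsilon\log\frac{E_a(u)}{E_r(u')}\to U(\tau_r(u'))-U(\tau_a(u)),\tag{4.1}$$
which is $I(u)$ when $u'=u$.

**Theorem 4.1 (Passage).** *There is $r>0$ such that the following holds for small $\varepsilon$. Let $u,u'\in J$ with $E_r(u')\le E_a(u)$, let $|\delta_0|,|\xi|,|a|\le r$, and let $\tilde\lambda=aE_a(u)/m_\varepsilon$. Then (3.3) has a solution on $[\tau_a(u),0]$ and on $[0,\tau_r(u')]$ with $\delta=\delta_0$ at the entry, $\ell\delta=|\ell|\xi$ at the exit, and jump $\delta(0^-)-\delta(0^+)=E_a(u)\Delta\,\mathbf e(0)$. It satisfies*
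$$
\begin{aligned}
\Delta&=a+\operatorname{Re}\big(e^{i\varphi(u)}Z_u(\delta_0)\big)-\frac{E_r(u')}{E_a(u)}\,\Xi_{u'}(\xi)+o(1),\\
\delta(\tau_r(u'))&=\gamma_{u'}(\xi)+o(1).
\end{aligned}\tag{4.2}
$$
*The error terms are continuous in all data and tend to zero uniformly, with all their derivatives in $(\delta_0,\xi,a)$.*

When $\Delta=0$ the solution is an orbit of (2.1).

*Proof.* Write $\tau_1=\tau_a(u)$, $\tau_2=\tau_r(u')$ and $E=E_a(u)$.

*Weights.* Fix $\tau_*$ with $\max_J\tau_a<\tau_*<\tau_f$, and $\eta>0$ with $5\eta<\min_JU\circ\tau_a-U(\tau_*)$. Let $k(\tau)=1$ for $\tau\le\tau_*$ and $k(\tau)=e^{\eta/\varepsilon}$ otherwise. Let $K(\tau)=1/\varepsilon$ for $|\tau|\le\tau_0$ and $K(\tau)=1$ otherwise. Put $\kappa=e^{\eta/\varepsilon}E$, $w_+=E_r(u')/|\ell|$, and
$$w=kE/|\ell|\ \text{ on }[\tau_1,0],\qquad w=w_++\kappa\ \text{ on }[0,\tau_2].$$
Lemma 3.1(a)–(c) and the choice of $\eta$ give
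$$Kkw\le Ce^{-c(\tau-\tau_1)/\varepsilon}\ \ (\tau\le0),\qquad Kw_+\le Ce^{-c(\tau_2-\tau)/\varepsilon}\ \ (\tau\ge0),\qquad \kappa\le\frac{\kappa^2}E\le e^{-c/\varepsilon}.\tag{4.3}$$

*The linear problem.* We claim that (3.1) gives $|\delta|\le Cw$ whenever $|\delta_0|,|\xi|\le1$ and $|R|\le Kw^2$.

For $\tau\le0$, Lemma 3.1(d) gives $\|\Phi(\tau,\sigma)\|\le Cw(\tau)|\ell(\sigma)|/E$. Moreover $|\ell|Kw^2/E=Kkw$ has integral $O(\varepsilon)$ by (4.3). This proves the claim there, and in particular $\delta(0^-)=O(\kappa)$.

For $\tau\ge0$ use $w^2\le2w_+^2+2\kappa^2$. We have
$$|\mathbf e(\tau)|\,|\ell(\sigma)|\,(Kw_+^2)(\sigma)\le Cw_+(\tau)\,(Kw_+)(\sigma),$$
and $(Kw_+^2)(\sigma)\le Cw_+(\tau)$ for $\sigma\le\tau$. By (4.3) and Lemma 3.1(e), the term $Kw_+^2$ therefore contributes $O(w_+(\tau))$ to both integrals. The term $K\kappa^2$ contributes $O(\kappa^2/\varepsilon^2)=O(\kappa)$. This proves the claim.

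The same kernel bounds, with $|\tilde\lambda|\le C|a|E/\sqrt\varepsilon$ and $\int|\ell|\asymp\sqrt\varepsilon$, show that the forcing $\varepsilon\tilde\lambda b_\varepsilon$ contributes $O(|a|w)$.

*The nonlinear problem.* We have $|\tilde\lambda|\le C|a|w$ and $w\le C$ everywhere, and $w$ is exponentially small on $|\tau|\le\tau_0$. Give $\delta$ the norm $\sup|\delta|/w$ and $R$ the norm $\sup|R|/(Kw^2)$. By the bounds after (3.3), the map $(\delta,a)\mapsto\mathcal N$ vanishes at the origin with its derivative, and on a fixed ball its derivatives of each order are bounded uniformly.

Thus (3.1) with $R=\varepsilon\tilde\lambda b_\varepsilon+\mathcal N$ is a uniform contraction of a small ball, if $r$ is small. Its fixed point satisfies $|\delta|\le Crw$, is continuous in the data, and has uniformly bounded derivatives of each order in $(\delta_0,\xi,a)$.

Since $\varepsilon\frac d{d\tau}(\ell\delta)=\ell R$, for every fixed $L\ge0$
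$$E\Delta=(\ell\delta)(\tau_1+\varepsilon L)-(\ell\delta)(\tau_2-\varepsilon L)+\int_{\tau_1+\varepsilon L}^{\tau_2-\varepsilon L}\ell\Big(\tilde\lambda b_\varepsilon+\frac{\mathcal N}\varepsilon\Big)d\tau.\tag{4.4}$$
By (4.3) and $E_r(u')\le E$, the integral of $|\ell|Kw^2/(\varepsilon E)$ over this interval is at most $Ce^{-cL}+o(1)$. So the last term of (4.4) is $E\big(a+O(e^{-cL})+o(1)\big)$. With $L=0$, the same estimate bounds all derivatives of $\Delta$ uniformly.

*The limit.* Take a sequence $\varepsilon\to0$ along which the data, $e^{i\varphi(u)}$ and $E_r(u')/E$ converge. Then $\delta(\tau_1+\varepsilon t)$ converges to the frozen orbit $\bar\delta(t)$ of $\delta_0$. By Lemma 3.1(b), the first term of (4.4), divided by $E$, tends to
$$\operatorname{Re}\big(e^{i\varphi}e^{-(\mu+i\omega)L}\ell^c\bar\delta(L)\big).$$
Any limit $\hat\delta(t)$ of $\delta(\tau_2+\varepsilon t)$, $t\le0$, is a small frozen orbit that decays as $t\to-\infty$ and has $\ell^0\hat\delta(0)=\xi$. It is therefore the orbit of $\gamma_{u'}(\xi)$. The second term of (4.4), divided by $E_r(u')$, tends to $e^{\mu L}\ell^0\hat\delta(-L)$.

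Letting $L\to\infty$ gives (4.2). The convergence is uniform because the sequence was arbitrary. The derivatives converge because those of the next order are bounded. ∎

## 5. Horseshoes

If $I>0$, the exit term in (4.2) is negligible and the sign of $\Delta$ is decided by the phase $\varphi$. This phase turns by $\pi$ each time the height changes by an amount of order $\varepsilon$. Let
$$\Theta=\int_{\tau_a(J)}\omega\,d\tau>0 .$$

**Theorem 5.1 (Horseshoes).** *Assume (W1)–(W3) and $I>0$ on $J$. There are $c,C>0$ such that, for all small $\varepsilon$ and $|\lambda-\lambda_c|\le e^{-C/\varepsilon}$:*

*(a) system (2.1) has at least $\Theta/(\pi\varepsilon)-C$ periodic orbits that make one loop, with height in $J$;*

*(b) the return map to a cross-section has a compact invariant set on which it is semiconjugate onto the full shift on at least $c/\varepsilon$ symbols.*

*Proof.* Divide $J$ into finitely many intervals on each of which $\min U\circ\tau_r>\max U\circ\tau_a$. Since $\Theta$ is additive, we may assume that $J$ is one of them. By (4.1), $E_r(u')/E_a(u)\to0$ uniformly for $u,u'\in J$.

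Fix a small $\xi_0\in(0,r)$. By (W3) there is $T$ such that, for each $u\in J$, the fast flow carries $\gamma_u(\xi_0)$ in time $T$ to a point $\delta^*(u)$ near the focus, with $|\delta^*(u)|\le r/2$ and $Z_u(\delta^*(u))\ne0$.

Let $Q=[-r',r']^s$, with $r'$ small and fixed. For $z\in Q$, follow (2.1) for time $T$ from the point of height $u$ near the saddle with $\delta=\gamma_u(\xi_0)+z$. It arrives near the focus at height $\hat u$ with deviation $\hat\delta$, where
$$\hat u(u,z)=u+O(\varepsilon),\qquad \hat u(u,z)-\hat u(u,0)=O(\varepsilon|z|),\qquad \hat\delta(u,z)=\delta^*(u)+O(|z|+\varepsilon).$$
Put $G(u,z)=e^{i\varphi(\hat u)}Z_{\hat u}(\hat\delta)$. By Lemma 3.1(b), $\varphi$ has Lipschitz constant $O(1/\varepsilon)$ and changes by $\Theta/\varepsilon+O(1)$ across $J$. Hence
$$|G(u,0)|\ge c,\qquad G(u,z)=G(u,0)+O(r')+o(1),$$
and $\arg G(u,0)$ changes by $\Theta/\varepsilon+O(1)$ across $J$.

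So the interior of $J$ contains $N\ge\Theta/(\pi\varepsilon)-C$ disjoint closed intervals $J_1,\dots,J_N$, across each of which this argument passes from $j\pi+\pi/4$ to $j\pi+3\pi/4$ for some integer $j$. For small $r'$, the function $\operatorname{Re}G$ has opposite signs at the two ends of each $J_i$ and is bounded away from zero there, for all $z\in Q$.

Let $(i_k)_{k\in\mathbb Z/n}$ be a periodic word, and consider unknowns $(u_k,z_k)\in J_{i_k}\times Q$. Apply Theorem 4.1 with entry $\hat u(u_k,z_k)$, $\hat\delta(u_k,z_k)$, exit height $u_{k+1}$ and $\xi=\xi_0$. If $C>\max_JU\circ\tau_a$, then $a=o(1)$. We obtain a jump $\Delta_k$ and an exit point $\gamma_{u_{k+1}}(\xi_0)+\tilde z_{k+1}$, both continuous in the unknowns, with
$$\Delta_k=\operatorname{Re}G(u_k,z_k)+o(1),\qquad \tilde z_{k+1}=o(1).$$
Thus $\Delta_k$ has opposite signs on the two faces of the box $\prod_k(J_{i_k}\times Q)$ on which $u_k$ is an endpoint. Each component of $z_k-\tilde z_k$ has opposite signs on the corresponding two faces. By the Poincaré–Miranda theorem these functions have a common zero, and at this zero the pieces join to a periodic orbit. The smallness required of $\varepsilon$ does not depend on the word.

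The exit points lie on the hypersurface
$$\Sigma=\{\ell\delta=|\ell|\xi_0,\ \ \delta-\gamma_u(\xi_0)\in Q,\ \ u\in J\}$$
near the saddle branch. Near $\Sigma$ the function $\ell\delta/|\ell|$ increases strictly along orbits, so $\Sigma$ is a cross-section. By the bound $|\delta|\le Crw$, a loop comes near $\Sigma$ only while it follows the separatrix, so it meets $\Sigma$ exactly once. Constant words therefore give $N$ distinct orbits, which proves (a).

For (b), take the closure of the set of points at which all these periodic orbits meet $\Sigma$. The return times are bounded for fixed $\varepsilon$, so this set is compact and invariant and the return map is continuous on it. The itinerary with respect to $J_1,\dots,J_N$ is a continuous map to the full shift. Its image is closed and contains all periodic sequences, so it is onto. ∎

**Corollary 5.2.** *Under these hypotheses no invariant $C^1$ surface contains all canard cycles.*

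*Proof.* The invariant set in (b) has positive topological entropy, and flows on surfaces have none [24]. ∎

## 6. Strange attractors

Suppose now that $u_*$ is interior to $J$ and
$$I(u_*)=0,\qquad I'(u_*)>0.\tag{6.1}$$
Denote values at $\tau_a(u_*)$ and $\tau_r(u_*)$ by the indices $a$ and $r$, and put
$$\nu=\frac{|\mu_a|\beta_r}{\mu_r|\beta_a|},\qquad \Omega=\frac{\omega_a\beta_r}{\mu_r|\beta_a|}.$$
Since $I'(u_*)=(1-\nu)\mu_r/\beta_r$, we have $0<\nu<1$.

By (4.1) there are heights $u_\varepsilon\to u_*$ with $E_a(u_\varepsilon)=E_r(u_\varepsilon)$. On the section $u=u_\varepsilon$ near the saddle, choose coordinates $(X,Y)\in\mathbb R\times\mathbb R^{s-1}$ in which $\gamma_{u_*}(\xi)=(\Xi_{u_*}(\xi),0)$.

**Theorem 6.1 (Limit of the return map).** *Assume (W1)–(W3) and (6.1), and let $\lambda=\lambda_c+aE_a(u_\varepsilon)/m_\varepsilon$ with $|a|$ small. There are $X_0>0$, $B\in\mathbb C\setminus\{0\}$ and a smooth complex function $G$ near $\{0<X<X_0,\ Y=0\}$, all independent of $\varepsilon$, such that the return map is*
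$$(X,Y)\mapsto\Big(a+\operatorname{Re}\big(e^{i\varphi(u_\varepsilon)}G(X,Y)\big),\ 0\Big)+o(1),\qquad G(X,0)=BX^{\nu-i\Omega}.$$
*The error tends to zero on compact sets, with all its derivatives in $(X,Y,a)$.*

*Proof.* Take $u=u'=u_\varepsilon$ in Theorem 4.1 and solve $\Delta=0$ for $\xi$ by the implicit function theorem. For small $\delta_0$ and $a$, the passage from the focus to the saddle at height $u_\varepsilon$ is then
$$\delta_0\mapsto\Big(a+\operatorname{Re}\big(e^{i\varphi(u_\varepsilon)}Z_{u_*}(\delta_0)\big),\ 0\Big)+o(1).$$

For the way back put $u=u_\varepsilon+\varepsilon h$. System (2.1) converges smoothly to
$$y'=f(y,u_*),\qquad h'=\beta(y,u_*).$$
In frozen time, $h$ has the constant speed $\beta_r$ near the saddle and $\beta_a$ near the focus.

Start at $(X,0)$ with $h=0$. The frozen flow multiplies $X$ by $e^{\mu_rt}$, so the orbit reaches a fixed point of the separatrix with $h=-(\beta_r/\mu_r)\log X+\text{const}$. A fixed arc of the separatrix adds a constant to $h$ and ends near the focus, at a point where $Z_{u_*}\ne0$. For small $X$ the orbit then returns to $h=0$, transversally and close to the focus, after the frozen time
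$$t=-\frac{\beta_r}{\mu_r|\beta_a|}\log X+\text{const}.$$
During this time $Z_{u_*}$ is multiplied by $e^{(\mu_a+i\omega_a)t}$, so its final value is $BX^{\nu-i\Omega}$.

Let $G(X,Y)$ be the final value of $Z_{u_*}$ for nearby initial points. On compact sets the flight time is bounded, so this transition converges smoothly. Composing the two maps proves the theorem. ∎

We use the following known results on the quadratic family $\mathcal Q_m(x,Y)=(m-x^2,0)$. A *strange attractor* is a compact invariant set whose basin has nonempty interior and which contains a dense orbit with a positive Lyapunov exponent. Consider a smooth family of embeddings that is sufficiently close to $\mathcal Q_m$ in $C^k$, for a fixed large $k$, on a fixed large box of $(m,x,Y)$.

- It has a strange attractor for a set of $m$ of positive Lebesgue measure (Mora and Viana [16], extending [3], and Viana [23] in any dimension).
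- If $Y$ is one-dimensional, it generically unfolds a quadratic homoclinic tangency of a dissipative saddle [19, Section 6.3]. By Newhouse's theorem in the form of Robinson [20], it then has infinitely many sinks for a residual set of $m$ in some interval.

**Corollary 6.2 (Strange attractors).** *Assume (W1)–(W3) and (6.1). For every small $\varepsilon>0$, the interval $|\lambda-\lambda_c|\le e^{-c/\varepsilon}$ contains a set of positive measure for which (2.1) has a strange attractor consisting of canard loops. If $s=2$, it also contains an interval in which a residual set of parameters gives infinitely many stable periodic orbits.*

*Proof.* Let $H(X)=\operatorname{Re}(e^{i\varphi}BX^{\nu-i\Omega})$. Its critical points form a geometric sequence of ratio $e^{-\pi/\Omega}$. So for any small $X_1>0$ and any $\varphi$ it has a critical point $X_c\in[X_1,e^{\pi/\Omega}X_1]$. Uniformly in $\varphi$,
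$$|H''(X_c)|\asymp X_1^{\nu-2},\qquad H^{(j)}(X)=O(X^{\nu-j}).$$
Put $\rho=-2/H''(X_c)$, so that $|\rho|/X_1\asymp X_1^{1-\nu}$, and substitute
$$X=X_c+\rho x,\qquad Y=\rho'\tilde Y,\qquad a=X_c-H(X_c)+\rho m.$$
For bounded $m$ we have $a=O(X_1^\nu)$, so Theorem 6.1 applies. By Taylor's formula, $X\mapsto a+H(X)$ becomes $x\mapsto m-x^2+O(X_1^{1-\nu})$ in $C^k$.

First fix $X_1$ so that this error is small. Next fix $\rho'$ so small that the dependence of $G$ on $Y$ is negligible. For all small $\varepsilon$ the rescaled return map is then as close to $\mathcal Q_m$ as required. It is an embedding, being a first-return map between cross-sections, so the cited results apply. ∎

We call the explosion at a canard point *chaotic* if the conclusions of Theorem 5.1 and Corollary 6.2 hold.

## 7. The flux criterion

Conditions (W1)–(W3) and (6.1) involve whole arcs of the critical curve. They follow from a condition at one point.

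**Theorem 7.1 (Double zero).** *Let (2.1) depend smoothly on a further parameter $d$. Suppose that for all small $d\ge0$ the origin is a fold equilibrium at which $M$ has the eigenvalues $0$, $-d$ and $s-2$ eigenvalues with negative real parts. Suppose that for $d>0$ it is an unfolded canard point. Then for every small $d>0$ its explosion is chaotic and its singular Hopf bifurcation is supercritical.*

*Proof.* Reduce the fast system, with parameters $u$ and $d$, to a two-dimensional centre manifold of high finite smoothness. At $d=0$ the matrix $M$ has rank $s-1$, so the reduced linear part is a Jordan block. We can therefore use a coordinate $x$ and its derivative $x'$ as coordinates, and obtain
$$x''=-dx'+c_1u+c_2x^2+O\big(|xx'|+x'^2+|x|^3+|u|(|x|+|x'|+|u|)\big).$$
Here $c_1\ne0$ because $Df$ has rank $s$, and $c_2\ne0$ because the fold is quadratic, also at $d=0$. Put $x=d^2z/c_2$ and $u=-d^4\bar u/(c_1c_2)$, and multiply time by $d$. This gives
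$$z''+z'=z^2-\bar u+O(d),\tag{7.1}$$
with derivatives, on compact sets.

Consider the limit $d=0$ of (7.1). Its critical curve is $\bar u=z^2$, with eigenvalues $\frac12\big(-1\pm\sqrt{1+8z}\big)$. The equilibria are saddles for $z>0$, stable nodes for $-\frac18<z<0$, and stable foci for $z<-\frac18$. The determinant and the discriminant have simple zeros, so this description persists on $|z|\le2$ for small $d$. The other eigenvalues of $M$ stay away from the imaginary axis and are not leading.

On the curve, $\beta/d^2$ converges with derivatives to a nonzero multiple of $z$. Hence (W1) and (W2) hold. Moreover, the reduced time converges to $z$ after multiplication by a positive constant.

Let $\bar u=\sigma^2$ with $\sigma>0$. In the limit, the energy $\frac12z'^2+\sigma^2z-\frac13z^3$ decreases strictly along nonconstant orbits. So the left separatrix of the saddle $z=\sigma$ is trapped in the potential well and converges to $z=-\sigma$. A connection to a sink persists for small $d$. It lies in the centre manifold, which meets the local strong stable manifold of the focus only at the focus. This gives (W3) for $\frac38\le\sigma\le1$.

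Up to a positive factor, $I$ converges in $C^1$ on this interval to
$$I_0(\sigma)=\int_{-\sigma}^{\sigma}\frac{-1+\operatorname{Re}\sqrt{1+8z}}2\,dz=\frac{(1+8\sigma)^{3/2}}{24}-\sigma .$$
Now $I_0(\frac38)=-\frac1{24}$, $I_0(1)=\frac18$, and $I_0'>0$ for $\sigma>\frac38$. So (6.1) holds at some height, and $I>0$ just above it. Theorem 5.1 and Corollary 6.2 apply.

By [2, Theorem 8.1], the Hopf bifurcation is supercritical if
$$\mathcal Q=(G_zF_{zu}-G_uF_{zz})F_{zz}+F_u(G_{zz}F_{zz}-G_zF_{zzz})<0,$$
where $(F,\varepsilon G)$ is the planar system on the centre manifold of the canard point. Along its critical curve $\mu/\beta=F_z/G$, and Taylor expansion shows that this quotient has derivative $-\mathcal Q/(2F_uG_z^2)$ at the fold. With the coordinate oriented along the reduced flow, $F_u<0$. So $\mathcal Q$ has the sign of the derivative of $\mu/\beta$. In our limit $\mu/\beta$ is a positive multiple of
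$$\frac{\sqrt{1+8z}-1}{2z}=2-4z+O(z^2),$$
and therefore $\mathcal Q<0$ for small $d$. ∎

At the zero of $I_0$, the number $t=\sqrt{1+8\sigma}-1$ solves $t^3-3t+1=0$. So as $d\to0$ the exponent $\nu$ tends to $1/t=1/(2\cos\frac{2\pi}9)\approx0.65$, whatever the network.

We return to mass action. Suppose that the fast variables are the concentrations of $s$ species, so that $L_{ri}$ is the change of species $i$ in reaction $r$. Then $M=n(v)\operatorname{diag}(1/x_1,\dots,1/x_s)$, where
$$n_{ij}(v)=\sum_rL_{ri}\,\alpha_{rj}\,v_r$$
depends only on the fluxes.

**Theorem 7.2 (Flux criterion for chaos).** *Let the network have an unfolded canard point with fluxes $v$. Suppose that there are two fast species such that:*

- **(F1)** *the two principal minors of $n(v)$ obtained by deleting one of them have opposite signs;*
- **(F2)** *the matrix obtained by deleting both becomes Hurwitz after multiplication by some positive diagonal matrix.*

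*Then the concentrations of the fast species can be changed, at the same fluxes, so that the canard point has a supercritical Hopf bifurcation and a chaotic explosion. For $s=2$, (F2) is void and (F1) is equivalent to $n_{12}(v)n_{21}(v)<0$.*

*Proof.* Replace $x_i$ by $x_i/\theta_i$ and $k_r$ by $k_r\prod_i\theta_i^{\alpha_{ri}}$, with $\theta_i>0$. This preserves the fluxes, and in the old coordinates it multiplies the $i$th component of $f$ by $\theta_i$. The critical curve, the function $\beta$, the unfolding and the sign of $\det D(f,\beta)$ are unchanged.

Number the two species $1$ and $2$. By (F2) we may assume that the block $M'$ of $M$ belonging to the other species is Hurwitz. Let $D_1,D_2$ be the minors of $M$ obtained by deleting species $1$ and $2$, respectively, so that $D_1D_2<0$.

Take the factors $(\theta,1,K,\dots,K)$. The principal minors of order $s-1$ of the new Jacobian have the sum
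$$K^{s-2}\big(D_1+\theta D_2+\theta D'/K\big),$$
with a constant $D'$. For large $K$ this has a simple zero $\theta_0>0$, close to $-D_1/D_2$.

Dividing the Jacobian by $K$ shows that, for $\theta$ near $\theta_0$, it has $s-2$ eigenvalues of the form $K(\operatorname{spec}M'+o(1))$. The other two are $0$ and a real number $-d(\theta)$. The sum above equals $-d(\theta)$ times the product of the large eigenvalues. So $d$ has a simple zero at $\theta_0$ and can serve as the parameter. For $d>0$ the point is an unfolded canard point, and Theorem 7.1 applies.

For $s=2$ the two minors are $n_{22}$ and $n_{11}$, and $n_{11}n_{22}=n_{12}n_{21}$ at a fold. ∎

**Example 7.3 (Five reactions).** Take
$$2\mathrm X\to3\mathrm X,\qquad \mathrm X+\mathrm Y\to2\mathrm Y,\qquad \mathrm Y\to\mathrm Z,\qquad \mathrm Z\to\mathrm Y,\qquad \mathrm Z\to0,$$
with rate constants $\theta^2,\ \theta,\ 2,\ \varepsilon,\ \varepsilon(1+\lambda)$. Its fast subnetwork is one of the small quadratic networks studied in [1]. Writing the concentrations as $x/\theta$, $y$ and $z/\varepsilon$ gives
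$$x'=\theta x(x-y),\qquad y'=xy-2y+z,\qquad z'=\varepsilon\big(2y-(2+\lambda)z\big).$$
The critical curve is $y=x$, $z=2x-x^2$, and on it $\beta=2x(x-1)$ at $\lambda=0$. So $(1,1,1)$ is a fold equilibrium, with fluxes $(1,1,2,1,1)$. There
$$\operatorname{tr}M=\theta-1,\qquad \det D(f,\beta)=-2\theta,\qquad \partial_\lambda\beta=-1,$$
and the fold does not move with $\lambda$. It is thus an unfolded canard point for $\theta<1$, with $n_{12}n_{21}=-1$.

Theorem 7.1 applies with $d=1-\theta$. For every $\theta<1$ close to $1$ and every small $\varepsilon$, varying the last rate constant produces horseshoes, strange attractors and infinitely many stable oscillations. The system has a single positive equilibrium.

**Example 7.4 (A bimolecular network).** Replace the first reaction by $2\mathrm X\to\mathrm X+\mathrm V$ and $\mathrm V\to2\mathrm X$, both with rate constant $1$, and take $\theta=1$. The critical curve is the same, with $\mathrm V$ at concentration $x^2$. At the fold, in the order $\mathrm X,\mathrm Y,\mathrm V$,
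$$n(v)=M=\begin{pmatrix}-3&-1&2\\1&-1&0\\2&0&-1\end{pmatrix}.$$
The eigenvalues are $0,-1,-4$ and $\det D(f,\beta)=2$, so this is an unfolded canard point. Deleting $\mathrm X$ or $\mathrm Y$ gives the minors $1$ and $-1$, and deleting both leaves the entry $-1$. By Theorem 7.2 this network, all of whose complexes are at most bimolecular, has a chaotic explosion.

**Remark 7.5.** Theorem 7.1 is not restricted to networks. It applies at $(y,u)=(1,\frac23)$ to
$$y''+dy'=y-\tfrac13y^3-u,\qquad u'=\varepsilon(y-1-\lambda).$$
So the explosion of the van der Pol equation itself becomes chaotic when its fast variable has enough inertia.

## 8. Discussion

One slow direction does not make a canard explosion planar. From rank two on, the criticality of the Hopf bifurcation describes only the beginning of the explosion: a supercritical onset can lead to strange attractors and to an unbounded number of cycles. A sufficient condition for this can be read from the fluxes at a single steady state. The Oregonator of [2] does not meet it. Near its canard points the two fast species inhibit each other, so the fast eigenvalues are real for every ratio of their time scales.

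The results have limits. The chaotic parameter intervals are exponentially narrow, as is the explosion itself, and we give no explicit bound on $\varepsilon$. The count in Theorem 5.1 is a lower bound. We have also not proved a converse of Theorem 7.2. A separatrix that crosses the strong stable manifold of a node is another possible source of chaos, so real eigenvalues alone may not exclude it.

In rank three and higher, a complex pair can overtake the critical eigenvalue without colliding with it. Condition (W2) excludes this case, and a full classification by fluxes would have to treat it.

## Appendix A. The linear equation

We prove Lemma 3.1 by the usual method for slowly varying coefficients [8].

Suppose that on a compact interval the spectrum of $M$ splits into an upper and a lower group, with a gap between their real parts. In a smooth basis adapted to the splitting, the matrix of the equation is block diagonal up to $O(\varepsilon)$. Choose inner products in which every vector of the upper block grows faster than every vector of the lower one. They exist at each $\tau$, and a partition of unity makes them smooth.

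The quotient $\varrho$ of the norms of the lower and upper components of a solution then satisfies
$$\varepsilon\dot\varrho\le-c\varrho+C\varepsilon\qquad\text{while }\varrho\le1.$$
So a bound $\varrho=O(\varepsilon)$ propagates forward. For the adjoint equation it propagates backward.

Take $\ell(\tau_+)$ to be a positive multiple of $\ell^0(\tau_+)$, and let $h>0$ be small. The upper group $\{\mu\}$ on $[\tau_f+h,\tau_+]$ gives (a).

By (W2), the two eigenvalues that meet at $\tau_f$ form an upper group on $[\tau_-,\tau_f+h]$, and $\ell^0(\tau_f+h)$ lies in their left invariant plane. So $\ell$ stays within an angle $O(\varepsilon)$ of this plane. Writing its projection as $\operatorname{Re}(\zeta\ell^c)$ for $\tau\le\tau_f-h$ gives (b).

Across $[\tau_f-h,\tau_f+h]$ the function $\varepsilon\log|\ell|$ changes by $O(h)$, because $M_\varepsilon$ is bounded. As $h$ is arbitrary, (c) follows from (a) and (b).

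Away from $\tau_f$ the leading block is a real or complex scalar. In an adapted norm every solution therefore satisfies $\varepsilon\frac d{d\tau}\log|\delta|\le\mu+O(\varepsilon)$. Crossing $[\tau_f-h,\tau_f+h]$ costs at most a factor $e^{Ch/\varepsilon}$. This proves the first two estimates in (d). The third follows by using Lyapunov inner products for the Hurwitz matrices $M(\tau)$.

Finally, let $\mathbf e(0)$ be the right null vector of $M(0)$ with $\ell(0)\mathbf e(0)=1$. The solution $\mathbf e$ stays within an angle $O(\varepsilon)$ of the eigenvector for $\mu$, so $|\mathbf e||\ell|\asymp1$ and $\Pi$ is bounded. The spaces $\ker\ell(\tau)$ are invariant, and by (a) they lie within an angle $O(\varepsilon)$ of the lower block. By (W1) this block is uniformly contracting on $[0,\tau_+]$, which gives (e). ∎
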